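\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{theo}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}

\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}

\title{Measurement schemes for every observable of a scalar quantum field:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An observable of a quantum field can be measured by coupling the field to a probe in a compact part of spacetime and examining the probe afterwards. Fewster, Jubb and Ruep proved that every local observable of a linear real scalar field on a globally hyperbolic spacetime is a limit of observables measurable in this way, with prescribed coupling and processing regions. We give a short proof of their theorem. The uncoupled field equation is written in a frame that turns from the system direction to the probe direction, and the coupling is chosen to cancel its off-diagonal part. The coupled field equation then says that a smeared system field before the coupling equals a smeared probe field after it. The resulting schemes are exact for the field algebra and converge in norm for the Weyl algebra. Exact schemes with a probe identical to the system were previously obtained by Fewster from a gauge symmetry and a localisation theorem. Neither is needed here, and the mass of the probe is arbitrary.
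\end{abstract}

\noindent{\it Keywords}: induced observables, local probes, asymptotic measurement schemes, time-slice property

\section{Introduction}

Quantum measurement theory treats a measurement as an interaction between a system and a probe, after which the probe is read out~\cite{Busch}. A probe observable thereby stands in for a system observable, which it is said to induce. In quantum mechanics every observable is induced in this way, because any unitary may serve as the interaction. In quantum field theory (QFT) the interaction should also be local. Fewster and Verch~\cite{FV} built this requirement into what is now called the FV framework, whose measurements avoid the superluminal signalling found by Sorkin~\cite{Sorkin,BFR}. One then has to ask which observables remain measurable.

For the linear real scalar field, the answer of Fewster, Jubb and Ruep~\cite[Theorems~5.1 and~6.4]{FJR} is as follows. Let $N$ be a precompact region and let $L\subseteq M\setminus J^-(\overline N)$ be a region whose domain of dependence contains $N$. Then every element $A$ of the field algebra or the Weyl algebra of $N$ is a limit of elements induced by coupling in $N$ and reading the probe in $L$. If $A$ is Hermitian, the probe elements can be taken Hermitian. Their proof uses a weak-coupling limit, which rests on nonvanishing probe solutions and on the analytic dependence of Green operators on the coupling constant. It passes from smeared fields to general elements by means of several probes, polarization identities and a specially chosen topology.

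The shortest earlier argument known to us is due to Fewster~\cite{Fewster}, and it gives exact schemes. It begins with a model from~\cite[Sect.~3]{FJR}: two Klein--Gordon fields of equal mass are coupled by a pure gauge potential throughout a slab between Cauchy surfaces, and the scattering map is computed to be a rotation that exchanges them. The potential is then cut off to make its support compact. Finally, a localisation theorem shows that the two coupled theories induce the same observables from a suitable part of the probe. That theorem is outlined in~\cite{Fewster}, with its proof deferred to joint work with Ju\'arez-Aubry. Related results on Gaussian and non-demolition measurements appear in~\cite{MN,MSN}.

Here we prove the theorem of~\cite{FJR} directly, from one identity between differential operators. We take from~\cite{FJR} the idea of rotating the system into the probe, and from~\cite{Fewster} the idea of cutting the rotation off to obtain an exact local scheme. What we add is a coupling that requires no symmetry, and a verification that requires no auxiliary noncompact model, no localisation theorem and no solution of the coupled scattering problem. The analytic inputs are the support and time-slice properties of a scalar wave equation.

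The mechanism is the following (see Fig.~\ref{fig:setup}). Regard system and probe as the two components of an $\RR^2$-valued field, and let $f$ be a test function supported in a compact set $K\subset N$. Choose a unit vector $e(x)\in\RR^2$ that points along the system axis near $K$ and along the probe axis outside $N$. The uncoupled equation does not preserve fields proportional to $e$, but the failure is measured by a single first-order operator $R$. We choose the coupling to cancel $R$ in the future of $K$. The wave generated by $f$ then follows $e$, and so leaves $N$ entirely in the probe component, where a source $h$ in $L$ can absorb it. This is a spacetime version of Kato's adiabatic evolution~\cite{Kato}, also known as transitionless driving~\cite{Berry}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,-2)--(2,0)--(0,2)--(-2,0)--cycle;
\node at (0,1.3) {$N$};
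\draw[fill=gray!15] (-5,2.5)--(-4.7,2.8)--(4.7,2.8)--(5,2.5)--(4.7,2.2)--(-4.7,2.2)--cycle;
\node at (0,2.5) {$L$};
\draw[fill=gray!45,rounded corners=2pt] (-1.6,-0.17) rectangle (1.6,0.27);
\node at (0,0.05) {\small $Z$};
\draw[fill=black] (0,-1.2)--(0.3,-0.9)--(0,-0.6)--(-0.3,-0.9)--cycle;
\node at (0,-1.5) {\small $K$};
\draw[dashed] (0.3,-0.9)--(4.3,3.1);
\draw[dashed] (-0.3,-0.9)--(-4.3,3.1);
\end{tikzpicture}
\caption{Schematic arrangement, with time running upwards. The dashed lines bound $J^+(K)$. The coupling zone $Z$ lies in $N$ and avoids $J^-(K)$. The probe is read in $L$.}
\label{fig:setup}
\end{figure}

Sect.~\ref{sec:FV} recalls the FV framework. Sect.~\ref{sec:classical} constructs the coupling for classical fields, and Sect.~\ref{sec:quantum} deduces the main theorem for both quantizations. We interpret the result in Sect.~\ref{sec:interpretation} and conclude in Sect.~\ref{sec:discussion}. For completeness, Appendix~\ref{app:timeslice} recalls the standard proof of the time-slice property.

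\section{Measurement schemes in the FV framework}\label{sec:FV}

Fix a globally hyperbolic spacetime $M$ of signature $(+,-,\dots,-)$. By a \emph{region} we mean a nonempty, open, causally convex subset with finitely many components. We write $J^+$, $J^-$ and $D$ for causal future, causal past and domain of dependence.

Let $\mathcal S$ and $\mathcal P$ be the system and probe theories. Following~\cite[Sect.~3]{FV}, a coupling with compact \emph{coupling zone} $Z$ is a QFT $\mathcal C$ that is identified with $\mathcal S\otimes\mathcal P$, compatibly with inclusions, on the regions that avoid $J^+(Z)\cap J^-(Z)$. The `in' and `out' regions
\[
M^-=M\setminus J^+(Z),\qquad M^+=M\setminus J^-(Z)
\]
contain Cauchy surfaces, so the identifications on them extend to $*$-isomorphisms $\iota^\pm:\mathcal S\otimes\mathcal P\to\mathcal C$. The \emph{scattering map} is $\Theta=(\iota^-)^{-1}\circ\iota^+$. When the probe is prepared in a state $\sigma$, an element $B\in\mathcal P$ induces the system element
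\begin{equation}\label{eq:induced}
\varepsilon_\sigma(B)=\eta_\sigma\bigl(\Theta(\one\otimes B)\bigr),\qquad\text{where }\ \eta_\sigma(A\otimes B)=\sigma(B)A,
\end{equation}
and $\eta_\sigma$ is extended linearly (and continuously, for $C^*$-algebras). We use the terminology of~\cite[Definition~2.1]{FJR}.

\begin{mydef}
A \emph{measurement scheme} for $A\in\mathcal S$ consists of a probe, a coupling, a probe state $\sigma$ and a probe element $B$ with $\varepsilon_\sigma(B)=A$. It has \emph{coupling in $N$} if $Z\subseteq N$, has \emph{processing region $L$} if $B\in\mathcal P(L)$, and is \emph{Hermitian} if $B=B^*$. Given a topology on $\mathcal S$, an \emph{asymptotic measurement scheme} for $A$ is a net of measurement schemes whose induced elements converge to $A$. It has one of the three properties above if all its members do.
\end{mydef}

A measurement scheme, viewed as a constant sequence, is an asymptotic measurement scheme for every topology. Note also that by~\eqref{eq:induced}, the identity $\Theta(\one\otimes B)=A\otimes\one$ implies $\varepsilon_\sigma(B)=A$ for every $\sigma$. We will obtain our schemes from this identity.

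\section{Classical measurement schemes}\label{sec:classical}

\subsection{Linear scalar fields}

Call a differential operator $X$ on $C^\infty(M;\RR^k)$ a \emph{wave operator} if it is formally self-adjoint and $X-\Box$ has order at most one. These are the equations of motion admitted in~\cite[Sect.~4.2]{FJR}. For $k=1$ they are the operators $\Box+U$ with $U\in C^\infty(M;\RR)$. We need three standard facts; for the first two see~\cite[Sect.~3.4 and Appendix~A.5]{BGP}, and for the third see Appendix~\ref{app:timeslice}.
\begin{itemize}
\item[(F1)] If $K$ is compact, then $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K)$ is compact.
\item[(F2)] A wave operator has Green operators $E_X^\pm$, with $XE_X^\pm F=F=E_X^\pm XF$ and $\supp E_X^\pm F\subseteq J^\pm(\supp F)$ for all test functions $F$. In particular, $\supp u\subseteq J^+(\supp Xu)$ for every test function $u$.
\item[(F3)] (Time-slice property.) If $L$ is a region and $f$ is a test function supported in $D(L)$, then there are test functions $u$ and $h$ with $Xu=f-h$ and $\supp h\subset L$.
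\end{itemize}

From now on the system and probe operators are arbitrary scalar wave operators
\[
S=\Box+U_S,\qquad P=\Box+U_P,
\]
and $T_0=S\oplus P$ describes their uncoupled combination on $C^\infty(M;\RR^2)$.

\subsection{Coupling the system to the probe}

All the work lies in the following classical statement.

\begin{theo}\label{theo:classical}
Let $N$ and $L$ be regions with $L\cap J^-(N)=\emptyset$ and $N\subseteq D(L)$, and let $K\subset N$ be compact. There is a wave operator $T$, equal to $T_0$ outside a compact set $Z\subset N\setminus J^-(K)$, with the following property. For every $f\in C_c^\infty(M;\RR)$ supported in $K$ there is $h\in C_c^\infty(L;\RR)$ such that
\begin{equation}\label{eq:transfer}
\begin{pmatrix}f\\0\end{pmatrix}-\begin{pmatrix}0\\h\end{pmatrix}\in T\,C_c^\infty(M;\RR^2).
\end{equation}
\end{theo}

We first define $T$ in terms of an angle $\chi$ and a cutoff $\xi$, both in $C_c^\infty(M;\RR)$, and afterwards choose these functions. Introduce the orthonormal frame
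\[
e=\begin{pmatrix}\sin\chi\\ \cos\chi\end{pmatrix},\qquad
n=\begin{pmatrix}\cos\chi\\ -\sin\chi\end{pmatrix}.
\]
Since $\nabla_\alpha e=(\nabla_\alpha\chi)n$ and $\nabla_\alpha n=-(\nabla_\alpha\chi)e$, the Leibniz rule gives, for any scalar function $u$,
\begin{equation}\label{eq:frame}
T_0(ue)=(Qu)\,e+(Ru)\,n,
\end{equation}
where
\begin{align*}
Q&=\Box+U_S\sin^2\chi+U_P\cos^2\chi-\nabla^\alpha\chi\,\nabla_\alpha\chi,\\
R&=2(\nabla^\alpha\chi)\nabla_\alpha+(\Box\chi)+(U_S-U_P)\sin\chi\cos\chi.
\end{align*}
Thus $Q$ is a scalar wave operator, while $R$ has order at most one and vanishes on any open set where $\chi\equiv0$ or $\chi\equiv\pi/2$. Writing $\dagger$ for the formal adjoint, we set
\begin{equation}\label{eq:T}
T=T_0-V-V^\dagger,\qquad\text{where }\ V\Phi=\xi\,R(e\cdot\Phi)\,n.
\end{equation}

\begin{lem}\label{lem:identity}
$T$ is a wave operator, it equals $T_0$ outside $\supp\xi$, and for all $u\in C^\infty(M;\RR)$
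\begin{equation}\label{eq:identity}
T(ue)=(Qu)\,e+(1-\xi)(Ru)\,n.
\end{equation}
\end{lem}

\begin{proof}
The operator $V+V^\dagger$ is formally self-adjoint, has order at most one, and vanishes outside $\supp\xi$. We have $V(ue)=\xi(Ru)n$. Also $V^\dagger\Phi=R^\dagger(\xi\,n\cdot\Phi)\,e$, so $V^\dagger(ue)=0$. Now use~\eqref{eq:frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:classical}]
The set $J^+(K)\cap J^-(K)$ is compact by (F1), and lies in $N$ by causal convexity. Replacing $K$ by it, we may assume that $K=J^+(K)\cap J^-(K)$.

Choose $\chi\in C_c^\infty(N;\RR)$ equal to $\pi/2$ near $K$. Then $e=(1,0)^T$ on $K$ and $e=(0,1)^T$ outside $N$, in particular on $L$. The coefficients of $R$ are supported in a compact set $C\subset N\setminus K$. Hence $C\cap J^+(K)$ is a compact subset of the open set $N\setminus J^-(K)$. Choose $\xi\in C_c^\infty(N\setminus J^-(K);\RR)$ equal to $1$ on $C\cap J^+(K)$, put $Z=\supp\xi$, and define $T$ by~\eqref{eq:T}.

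Let $f$ be supported in $K$. Applying (F3) to $Q$, we find test functions $u$ and $h$ with
\[
Qu=f-h,\qquad \supp h\subset L.
\]
By (F2), $\supp u\subseteq J^+(K)\cup J^+(L)$. As $J^+(L)$ does not meet $N$, the function $Ru$ is supported in $C\cap J^+(K)$, where $\xi=1$. The last term of~\eqref{eq:identity} therefore vanishes, and
\[
T(ue)=(f-h)\,e=\begin{pmatrix}f\\0\end{pmatrix}-\begin{pmatrix}0\\h\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Quantum measurement schemes}\label{sec:quantum}

\subsection{The field algebra and the Weyl algebra}

A wave operator $X$ has two usual quantizations. Both have generators labelled by real test functions, and both involve the form $E_X(F,F')=\int_M F\cdot(E_X^--E_X^+)F'\,\mathrm dV_M$. The \emph{field algebra} $\mathcal F_X$ is the unital $*$-algebra generated by Hermitian elements $\varphi_X(F)$, real-linear in $F$, with
\[
\varphi_X(XF)=0,\qquad[\varphi_X(F),\varphi_X(F')]=\mathrm iE_X(F,F')\one.
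\]
The \emph{Weyl algebra} $\mathcal A_X$ is the $C^*$-algebra generated by elements $W_X(F)=W_X(-F)^*$ with
\[
W_X(XF)=\one,\qquad W_X(F)W_X(F')=e^{-\frac{\mathrm i}{2}E_X(F,F')}W_X(F+F').
\]
The local algebras $\mathcal F_X(N)$ and $\mathcal A_X(N)$ are the unital $*$-subalgebra and $C^*$-subalgebra generated by test functions supported in $N$.

To treat the two cases together, let $G_X$ stand for either $\varphi_X$ or $W_X$. In both,
\begin{equation}\label{eq:onshell}
G_X(F)=G_X(F')\quad\text{whenever }F-F'\in XC_c^\infty(M;\RR^k).
\end{equation}
The algebra of $T_0$ is the tensor product of those of $S$ and $P$, with $G_{T_0}(f\oplus0)=G_S(f)\otimes\one$ and $G_{T_0}(0\oplus h)=\one\otimes G_P(h)$.

Any wave operator $T$ equal to $T_0$ outside a compact set $Z$ defines an FV coupling with zone $Z$. Indeed, both operators quantize to theories with the time-slice property, and on a region avoiding $Z$ they coincide and so define the same algebra (see~\cite[Ch.~4]{BGP} and~\cite[Sect.~4]{FV}). The identifications of Sect.~\ref{sec:FV} are then
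\begin{equation}\label{eq:iota}
\iota^\pm G_{T_0}(F)=G_T(F)\qquad\text{for }F\in C_c^\infty(M^\pm;\RR^2).
\end{equation}

\subsection{Exact and asymptotic measurement schemes}

We can now state and prove the main theorem.

\begin{theo}\label{theo:main}
Let $N$ be a precompact region and let $L\subseteq M\setminus J^-(\overline N)$ be a region with $N\subseteq D(L)$. Take as probe a single scalar field with any wave operator $P$, prepared in any state $\sigma$.
\begin{itemize}
\item[(a)] Every $A\in\mathcal F_S(N)$ has a measurement scheme with coupling in $N$ and processing region $L$.
\item[(b)] Every $A\in\mathcal A_S(N)$ has an asymptotic measurement scheme for the norm topology, indexed by $\mathbb N$, with coupling in $N$ and processing region $L$.
\end{itemize}
In both cases the scheme can be chosen Hermitian if $A$ is Hermitian.
\end{theo}

\paragraph*{Remark:} This contains Theorems~5.1 and~6.4 of~\cite{FJR}. The schemes in (a) are asymptotic schemes for every topology. The topology $\tau$ used in~\cite{FJR} for the Weyl algebra is generated by seminorms $\|\pi(A)x\|+\|\pi(A)^*x\|$, with $\pi$ ranging over certain GNS representations. Each of these is at most $2\|A\|\|x\|$, so the schemes in (b) converge in $\tau$.

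\begin{proof}[Proof of Theorem~\ref{theo:main}]
Suppose first that $A=p(G_S(f_1),\dots,G_S(f_r))$ for a noncommutative polynomial $p$ and $f_1,\dots,f_r\in C_c^\infty(N;\RR)$. Apply Theorem~\ref{theo:classical} with $K=\bigcup_j\supp f_j$, obtaining $T$, $Z$ and $h_1,\dots,h_r$. Since $Z\subset N\setminus J^-(K)$, we have $K\subset M^-$ and $L\subset M^+$. Hence \eqref{eq:iota}, \eqref{eq:transfer} and~\eqref{eq:onshell} give
\[
\iota^+\bigl(\one\otimes G_P(h_j)\bigr)=G_T(0\oplus h_j)=G_T(f_j\oplus0)=\iota^-\bigl(G_S(f_j)\otimes\one\bigr).
\]
Put $B=p(G_P(h_1),\dots,G_P(h_r))$, which belongs to the probe algebra of $L$. As $\iota^\pm$ are homomorphisms,
\begin{equation}\label{eq:swap}
\Theta(\one\otimes B)=A\otimes\one,
\end{equation}
and so $\varepsilon_\sigma(B)=A$. If $A=A^*$, then $B=B^*$ because $\Theta$ is a $*$-isomorphism.

Every element of $\mathcal F_S(N)$ is such a polynomial, which proves (a). In $\mathcal A_S(N)$ the polynomials form a norm-dense $*$-subalgebra. Thus $A$ is the norm limit of a sequence of polynomials $A_m$, which we replace by $\frac12(A_m+A_m^*)$ if $A$ is Hermitian. The schemes just constructed for the $A_m$ prove (b).
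\end{proof}

\section{Physical interpretation}\label{sec:interpretation}

The operator~\eqref{eq:T} is obtained by adding the local quadratic term
\[
\xi\,(n\cdot\Phi)\,R(e\cdot\Phi),\qquad\Phi=(\varphi_S,\varphi_P)^T,
\]
to the free Lagrangian. It depends on the observable only through $K$, so one apparatus serves for all polynomials in fields supported in $K$. In the Weyl case it also serves for their norm limits, because the map $A\mapsto B$ defined by~\eqref{eq:swap} is isometric.

Taking powers of~\eqref{eq:swap} shows that the probe readings reproduce every moment of $A$, whatever the probe state. There is no bias, and the probe adds no variance. In particular, for a smeared field the error term that defines the \emph{order} of a scheme in~\cite[Sect.~4.5]{FJR} is zero. The existence of schemes of arbitrarily high order~\cite[Theorem~5.2]{FJR} follows, with one probe field.

The limit in Theorem~\ref{theo:main}(b) cannot be removed while the coupling is confined to $N$. To see this, let $S$ be a Klein--Gordon operator in Minkowski spacetime and $N=\{|t|+|\mathbf x|<1\}$. Take mutually spacelike double cones $O_j\subset N$ shrinking to a point $q$ with $t=0$ and $|\mathbf x|=1$. Choose $f_j,g_j\in C_c^\infty(O_j;\RR)$ with $E_S(f_j,g_j)=\pi$. By the Weyl relations, the observable
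\[
A=\sum_{j\geq1}2^{-j}\bigl(W_S(f_j)+W_S(f_j)^*\bigr)\in\mathcal A_S(N)
\]
commutes with none of the $W_S(g_j)$. Now consider any FV coupling with compact zone $Z\subset N$. The open set $M^+\cap M^-$ contains $q$, so it contains $O_j$ for large $j$. For such $j$, the map $\Theta$ fixes $W_S(g_j)\otimes\one$~\cite[Proposition~3.1]{FV}, which therefore commutes with every $\Theta(\one\otimes B)$. Applying $\eta_\sigma$ shows that $W_S(g_j)$ commutes with $\varepsilon_\sigma(B)$. Hence $\varepsilon_\sigma(B)\neq A$.

\section{Discussion and Outlook}\label{sec:discussion}

We have derived the measurability of all local observables of a linear scalar field from the identity~\eqref{eq:identity}. The classical step moves all test functions supported in $K$ to the probe at once. The quantum step therefore needs only the fact that the scattering map respects sums and products. The same proof applies when $S$ and $P$ both act on $k$-component fields: tensor $e$ and $n$ with the $k\times k$ identity matrix, and set $Q=e^TT_0e$ and $R=n^TT_0e$.

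Our coupling belongs to the class of quadratic Lagrangians considered in~\cite{FJR}, but it is not weak, and it contains first derivatives and self-interaction terms. The main theorems of~\cite{FJR} do not restrict the form of the coupling. Their construction, however, also shows that weak couplings of the form $\lambda\rho\,\varphi_S\varphi_P$ suffice asymptotically, and our argument does not give this additional information. We also make no claim that the system is left undisturbed; see~\cite{MSN} for asymptotic non-demolition schemes. It would be interesting to know whether a comparable cancellation can be arranged for self-interacting fields.

\appendix

\section{The time-slice property}\label{app:timeslice}

We recall the usual proof of (F3). The region $L$ is globally hyperbolic, so it is foliated by smooth spacelike Cauchy surfaces~\cite{BS}. Take two leaves $\Sigma_0$ and $\Sigma_1$, with $\Sigma_1$ the later. They are acausal in $M$ because $L$ is causally convex. An inextendible causal curve that meets $L$ meets both leaves, so $D(L)=D(\Sigma_0)=D(\Sigma_1)$. The domain of dependence of an acausal hypersurface is open and globally hyperbolic, and has that hypersurface as a Cauchy surface~\cite[Ch.~14]{ONeill}. We may therefore work in the spacetime $D(L)$, with its own causal relations and Green operators, and extend by zero at the end.

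The sets $J^-(\Sigma_0)$ and $J^+(\Sigma_1)$ are closed and disjoint. Choose a smooth function $\zeta$ equal to $1$ near the first and to $0$ near the second, and put
\[
u=\zeta E_X^+f+(1-\zeta)E_X^-f,\qquad h=f-Xu.
\]
Then $u$ is supported in the union of $J^+(\supp f)\cap J^-(\Sigma_1)$ and $J^-(\supp f)\cap J^+(\Sigma_0)$, both of which are compact~\cite[Appendix~A.5]{BGP}. Near $J^-(\Sigma_0)$ and near $J^+(\Sigma_1)$ we have $Xu=f$. Thus $h$ is compactly supported in $J^+(\Sigma_0)\cap J^-(\Sigma_1)$, which lies in $L$ by causal convexity.

\end{document}
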